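\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\R{{\mathbb R}}

\title[The Diameter of Permutation Polytopes]{An Elementary Proof of the
Diameter Bound for Permutation Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guralnick and Perkinson proved that each element of a finite transitive
permutation group is a product of two indecomposable elements. Their
proof uses the classification of finite simple groups. We give a short
proof that uses only orbit counting and an extremal choice, and that
treats all transitive groups at once. We deduce their sharp bound
$\min\{2t,\lfloor n/2\rfloor\}$ for the diameter of the permutation
polytope of a group of degree $n$ with $t$ nontrivial orbits.
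\end{abstract}

\maketitle

\section{Introduction}
Regard a subgroup $G$ of $S_n$ as a set of $n\times n$ permutation
matrices. Its convex hull $P(G)\subset\R^{n\times n}$ is called the
{\em permutation polytope} of $G$. The edges of $P(G)$ are governed by
the {\em indecomposable} elements of $G$, those that cannot be split
within $G$ into two nontrivial factors with disjoint supports. The edge
graph has diameter at most $2$ for $G=S_n$ \cite{BR} and for $G=A_n$
\cite{BL}. Guralnick and Perkinson \cite{GP} showed that transitivity
alone is enough for this bound. More on the faces of these polytopes can
be found in \cite{BHNP}.

The proof in \cite{GP}, which is the only one we know of, begins with a
reduction to primitive groups. It divides these according to the
Aschbacher--O'Nan--Scott theorem \cite{AS}, and then uses the list, due
to Guralnick and Magaard \cite{GM}, of the primitive groups in which a
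nontrivial element fixes at least half of the points. That list rests on
the classification of finite simple groups. Affine groups, product
actions, and certain actions of alternating, symmetric, symplectic and
orthogonal groups are then treated separately.

Our purpose is to prove the same result, Theorem~\ref{weak}, together
with its stronger form, Theorem~\ref{strong}, without any structure
theory. There are two steps. In Lemma~\ref{good}, we sort the elements
of $G$ by their cycle through a base point, and find by averaging that
some class consists entirely of fixed point free elements. The members
of such a class are automatically indecomposable. In
Lemma~\ref{exchange}, given $g\in G$, we choose a member $h$ of such a
class whose cycle follows $g$ as closely as possible. A single
conjugation shows that $g^{-1}h$ is indecomposable too. The diameter
bound for an arbitrary permutation group is Corollary~\ref{diameter}.
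We do not recover the description in \cite{GP} of the primitive groups
that contain decomposable elements, which is used there to study mixing
times.

The first step refines the usual averaging proof of Jordan's theorem
that a transitive group of degree $n>1$ has a fixed point free element
(see \cite[\S2.2]{Ha}). Counting fixed points over a coset is also a
standard device; see \cite{GW} and \cite[\S2]{Pav}. Arvind \cite{Ar} used
averages over cosets of pointwise stabilizers to find a fixed point free
element in polynomial time. We have not found the partition by cycles,
or the second step, applied to this problem before. All the facts that we
need are proved below.

\section{Permutation Groups}\label{groups}
Throughout, $G$ is a group of permutations of a set $X$ with $n$ points.
Permutations act on the left, so $(xy)p=x(yp)$. Following \cite{GP}, we
write $M(x)$ for the {\em support} of $x$, the set of points that it
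moves, and $f(x)$ for the number of points that it fixes. Two elements
are {\em disjoint} if their supports are. An element of $G$ is {\em
indecomposable} if it is not a product of two disjoint nontrivial
elements of $G$. In particular, the identity is indecomposable, and so is
the inverse of any indecomposable element.

If $x=uv$ with $u$ and $v$ disjoint, then $u$ and $v$ commute, and $M(x)$
is the disjoint union of the $x$-invariant sets $M(u)$ and $M(v)$. On the
first of these sets $x$ agrees with $u$, and on the second with $v$.

The results to be proved are Theorems 2.1 and 2.2 of \cite{GP}.

\begin{theorem}\label{weak}
If $G$ is transitive, then each $g\in G$ is a product of at most two
indecomposable elements.
\end{theorem}

This is trivial for $n=1$. For $n>1$ it is contained in the following
statement.

\begin{theorem}\label{strong}
If $G$ is transitive and $n>1$, then each $g\in G$ can be written as
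$g=xy$, where $x,y\in G$ are indecomposable and $x$ is fixed point free.
\end{theorem}

The whole proof of Theorem~\ref{strong} is in \S\ref{averaging} and
\S\ref{choice}, which can be read now. Before giving it, we work out
what Theorem~\ref{weak} says about intransitive groups. The deduction in
\cite{GP} passes to the kernel of the action on an orbit. That kernel can
have more nontrivial orbits than $G$, so we modify the lifting argument
of \cite[Lemma~2.3]{GP} in order to stay in $G$.

\begin{lemma}\label{orbit}
Let $Y$ be an orbit of $G$, and let $g\in G$ act trivially on a
$G$-invariant set $U$. Then there are indecomposable $x,y\in G$ such that
$xy$ agrees with $g$ on $U\cup Y$.
\end{lemma}

\begin{proof}
Let $N$ be the kernel of the action on $Y$. By Theorem~\ref{weak}, we can
write $g=hk$, where $h,k\in G$ have indecomposable images in the
permutation group $G/N$ on $Y$. Since $h$ and $k$ are mutually inverse on
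$U$, we have $M(h)\cap U=M(k)\cap U$. Choose the factorization so that
this set is as small as possible. Every element of $hN$ or of $kN$ occurs
in some such factorization, so none of them moves fewer points of $U$
than $h$ and $k$ do.

Among the elements of $G$ that agree with $h$ on $U\cup Y$, let $x$ have
smallest support. Suppose that $x=uv$ with $u,v\in G$ disjoint and
nontrivial. The image of $x$ in $G/N$ is indecomposable, so we may assume
that $v\in N$. Then $u\in hN$, and by the previous paragraph $v$ moves no
point of $U$. Thus $u$ agrees with $h$ on $U\cup Y$, contrary to the
choice of $x$. Hence $x$ is indecomposable.

In the same way, some indecomposable $y$ agrees with $k$ on $U\cup Y$.
This set is $G$-invariant, so $xy$ agrees with $hk=g$ on it.
\end{proof}

\begin{corollary}\label{bound}
If $G$ has $t$ nontrivial orbits, then each $g\in G$ is a product of at
most $\min\{2t,\lfloor n/2\rfloor\}$ indecomposable elements.
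\end{corollary}

\begin{proof}
Apply Lemma~\ref{orbit} to the nontrivial orbits in turn, taking $U$ to
be the union of those already treated and replacing $g$ by $(xy)^{-1}g$
each time. After $t$ steps we reach the identity, which gives the bound
$2t$. For the other bound, split $g$ repeatedly until it is a product of
pairwise disjoint nontrivial indecomposable elements. Each factor moves
at least two points, so there are at most $n/2$ of them.
\end{proof}

\subsection{Fixed Point Free Elements}\label{averaging}
For the rest of this section, $G$ is transitive and $n>1$. Fix a point
$a\in X$, with stabilizer $G_a$. For $h\in G$, let
$C(h)=\{a,ha,h^2a,\dots\}$, and define the {\em class} of $h$ to be
\[
[h]:=\{x\in G\mid x \text{ agrees with } h \text{ on } C(h)\}.
\]
Equivalently, $x\in[h]$ if and only if $x^ia=h^ia$ for all $i\ge0$. So
the classes partition $G$, and conjugation by an element of $G_a$
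permutes them.

Call $h$ {\em good} if every element of $[h]$ is fixed point free. If $h$
is good, then so are all the elements of $[h]$ and all the
$G_a$-conjugates of $h$.

\begin{lemma}\label{good}
Good elements exist, and they are indecomposable.
\end{lemma}

\begin{proof}
Suppose that a class contains an element $h$ with a fixed point $p$. We
claim that the average of $f$ over this class is at least $1$. The class
is the coset $hK$, where $K$ is the pointwise stabilizer of $C(h)$ in
$G$. Since $h$ preserves $C(h)$, it normalizes $K$, and therefore it
preserves the orbit $O=Kp$. So for each $q\in O$, there are exactly
$|K|/|O|$ elements $z\in K$ with $zq=h^{-1}q$, that is, with $hzq=q$.
Summing over $q\in O$ gives $\sum_{z\in K}f(hz)\ge|K|$, as claimed.

Over the class $[1]=G_a$, the average of $f$ is strictly greater than
$1$, because every element fixes $a$ and $f(1)=n>1$. Over the whole group
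it is exactly $1$, because by transitivity
\[
\sum_{x\in G}f(x)=\sum_{q\in X}|G_q|=|G|.
\]
Hence some class has average less than $1$. By the claim, its elements
are good.

Finally, suppose that $h$ is good and that $h=uv$ with $u,v\in G$
disjoint and nontrivial. One of the factors, say $u$, moves $a$. Then
$C(h)\subseteq M(u)$, so $u\in[h]$. But $u$ fixes the points of $M(v)$, a
contradiction.
\end{proof}

\subsection{The Second Factor}\label{choice}
We now choose a good element adapted to the element that is to be
factored.

\begin{lemma}\label{exchange}
For each $g\in G$, there is a good element $h$ such that $g^{-1}h$ is
indecomposable.
\end{lemma}

\begin{proof}
To each $h\in G$ attach the word
$\epsilon(h)=(\epsilon_0,\dots,\epsilon_{n-1})$, where $\epsilon_i=0$ if
$h$ and $g$ agree at the point $h^ia$, and $\epsilon_i=1$ otherwise.
Choose a good $h$ with $\epsilon(h)$ lexicographically least and, subject
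to this, with $|M(g^{-1}h)|$ least. Put $a_i=h^ia$.

Suppose that $g^{-1}h=uv$ with $u,v\in G$ disjoint and nontrivial. At
most one of the two commuting factors moves the point $g^{-1}a$, so we
may assume that $v$ fixes it. Since $v$ commutes with $g^{-1}h$, we have
\[
w:=hvh^{-1}=gvg^{-1}\in G_a.
\]

If $v$ fixes every $a_i$, then $gu=hv^{-1}$ lies in $[h]$. It is
therefore good and has the same word as $h$. As $|M(u)|<|M(uv)|$, this
contradicts the choice of $h$.

So there is a least $m\ge0$ such that $v$ moves $a_m$, and $m<n$. Then
$u$ fixes $a_m$, while $g^{-1}h$ moves it. Thus $\epsilon(h)$ has a $1$
in position $m$. For $0\le i<m$ we have $wa_{i+1}=hva_i=a_{i+1}$, so $w$
fixes each of $a_0,\dots,a_m$. The conjugate $h':=w^{-1}hw$ is good,
since $w\in G_a$, and it satisfies
\begin{align*}
h'a_i&=w^{-1}a_{i+1}=a_{i+1}\qquad(0\le i<m),\\
h'a_m&=w^{-1}ha_m=hv^{-1}a_m=gua_m=ga_m.
\end{align*}
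Hence $\epsilon(h')$ agrees with $\epsilon(h)$ before position $m$ and
has a $0$ in position $m$. This again contradicts the choice of $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
Take $h$ as in Lemma~\ref{exchange}, and write $g=h\,(g^{-1}h)^{-1}$. The
first factor is fixed point free, and it is indecomposable by
Lemma~\ref{good}. The second is the inverse of an indecomposable element.
\end{proof}

For $G=S_n$, the good elements are the $n$-cycles, and we recover the
familiar factorization of a permutation into an $n$-cycle and one further
cycle.

The count in Lemma~\ref{good} gives a little more than was needed. Let
$r$ be the number of orbits of $G_a$ on $X$, and let $s$ be the number of
good elements. The average of $f$ over $G_a$ is $r$, so summing $f$ over
the classes gives $|G|\ge(|G|-s)+(r-1)|G_a|$. Thus $G$ has at least
$(r-1)|G|/n$ indecomposable fixed point free elements. Without the word
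``indecomposable'', this is the bound of Cameron and Cohen \cite{CC}.

\section{Permutation Polytopes}
Now let $G\le S_n$ be arbitrary. Its elements are $0/1$ matrices, so each
of them is a vertex of $P(G)$. To pass from factorizations to paths, we
need the description of the edges given in \cite[Theorem~3.5]{GP}. For
completeness we include the argument, which is due to Guralnick and
Perkinson.

\begin{lemma}\label{edges}
Distinct vertices $g$ and $h$ of $P(G)$ are adjacent exactly when
$h^{-1}g$ is indecomposable.
\end{lemma}

\begin{proof}
Left multiplication by $h^{-1}$ is a linear symmetry of $P(G)$, so we may
take $h$ to be the identity matrix $I$. If $g=uv$ with $u,v\in G$
disjoint and nontrivial, then $I+g=u+v$. Any face containing $I$ and $g$
then contains the third vertex $u$, so $I$ and $g$ are not adjacent.

Conversely, let $g$ be indecomposable. The matrices in $P(G)$ have
nonnegative entries, so those that vanish in every position where $I+g$
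vanishes form a face. This face contains $I$ and $g$. If $x$ is any of
its vertices, then $xp\in\{p,gp\}$ for each point $p$, so $x^{-1}g$ fixes
$M(x)$ pointwise. The factors in $g=x(x^{-1}g)$ are therefore disjoint,
and $x$ is $I$ or $g$. So the face is an edge.
\end{proof}

Combining this with Corollary~\ref{bound}, we obtain
\cite[Corollary~3.7]{GP}.

\begin{corollary}\label{diameter}
If $G\le S_n$ has $t$ nontrivial orbits, then any two vertices of $P(G)$
are joined by a path with at most $\min\{2t,\lfloor n/2\rfloor\}$ edges.
For transitive $G$, two edges suffice.
\end{corollary}

A variant of the example in \cite{GP} attains the bound for all $n$ and
$t$ with $1\le t\le n/2$. Put $d=\min\{2t,\lfloor n/2\rfloor\}$, so that
$t\le d\le 2t$. Let $G=(S_4)^{d-t}\times(S_2)^{2t-d}$, with the factors
acting naturally on disjoint sets and the other $n-2d$ points fixed. A
nontrivial indecomposable element is a single cycle in one of the
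factors. An element that is a double transposition in each $S_4$ and a
transposition in each $S_2$ is therefore at distance $2(d-t)+(2t-d)=d$
from the identity.

\begin{thebibliography}{99}

\bibitem{Ar} V. Arvind, {\em The parameterized complexity of some
permutation group problems}, arXiv:1301.0379.

\bibitem{AS} M. Aschbacher and L. Scott, {\em Maximal subgroups of finite
groups}, J. Algebra {\bf 92} (1985), 44--80.

\bibitem{BR} M. L. Balinski and A. Russakoff, {\em On the assignment
polytope}, SIAM Rev. {\bf 16} (1974), 516--525.

\bibitem{BHNP} B. Baumeister, C. Haase, B. Nill and A. Paffenholz,
{\em On permutation polytopes}, Adv. Math. {\bf 222} (2009), 431--452;
arXiv:0709.1615.

\bibitem{BL} R. A. Brualdi and B. Liu, {\em The polytope of even doubly
stochastic matrices}, J. Combin. Theory Ser. A {\bf 57} (1991), 243--253.

\bibitem{CC} P. J. Cameron and A. M. Cohen, {\em On the number of fixed
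point free elements in a permutation group}, Discrete Math.
{\bf 106/107} (1992), 135--138.

\bibitem{GM} R. Guralnick and K. Magaard, {\em On the minimal degree of a
primitive permutation group}, J. Algebra {\bf 207} (1998), 127--145.

\bibitem{GP} R. Guralnick and D. Perkinson, {\em Permutation polytopes
and indecomposable elements in permutation groups}, J. Combin. Theory
Ser. A {\bf 113} (2006), 1243--1256; arXiv:math/0503015.

\bibitem{GW} R. Guralnick and D. Wan, {\em Bounds for fixed point free
elements in a transitive group and applications to curves over finite
fields}, Israel J. Math. {\bf 101} (1997), 255--287.

\bibitem{Ha} S. Harper, {\em Permutation groups, derangements and
connections}, arXiv:2611.21894.

\bibitem{Pav} A. Pavelescu, {\em Derangements in cosets of primitive
permutation groups}, arXiv:1312.1422.

\end{thebibliography}

\end{document}
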